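\documentclass[12pt, letterpaper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[Continuation after blow-up for the point NLS]{Complete blow-up and continuation for the $L^2$ supercritical point NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what happens after blow-up for the 1D focusing Schr\"odinger equation with an $L^2$ supercritical point nonlinearity, when the collapse is arrested by a saturation that tends to zero. For every $H^1$ solution that blows up in finite time, we show that the blow-up is complete: the saturated solutions stay concentrated at the origin at all later times. They converge in $L^2$, uniformly in time, to an explicit limit, in which the nonlinear point has become a perfectly reflecting wall. The convergence holds for the cut-off nonlinearity at every supercritical power, and for the usual saturable nonlinearity when $p\ge5$. No assumption is made on the size or symmetry of the data, or on the blow-up regime.
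\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fate, after the blow-up time, of solutions to the focusing point NLS
\begin{equation}\label{E:pNLS}
i\partial_t\psi+\partial_x^2\psi+\delta(x)|\psi|^{p-1}\psi=0,\qquad \psi(x,0)=\psi_0(x),\qquad x\in\R .
\end{equation}
The equation models a linear medium containing one very thin nonlinear layer \cite{MB}, and it is the limit of equations with a shrinking nonlinear region \cite{CFNT}. Away from the origin $\psi$ is a free wave, and across the origin $\partial_x\psi$ jumps by $-|\psi(0,t)|^{p-1}\psi(0,t)$. The mass and the energy are
$$
M(\psi)=\|\psi\|_{L^2}^2,\qquad E(\psi)=\frac12\|\partial_x\psi\|_{L^2}^2-\frac{|\psi(0)|^{p+1}}{p+1}.
$$
Throughout, $p>3$, which is the $L^2$ supercritical range.

The local theory is due to \cite{AT,HL1}. Below the ground state, a solution either blows up \cite{HL1} or scatters, as Adami, Fukuizumi and Holmer proved in \cite{AFH}. Criteria above the threshold are given in \cite{Ar}, self-similar blow-up profiles are constructed in \cite{HL2}, and the defocusing cubic equation is treated in \cite{HKV}. On the blow-up side, all this work stops at the singular time. In a real medium the nonlinear response saturates and the wave goes on, so one would like to know the limit of the saturated solutions as the saturation is removed.

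For the standard NLS this question goes back to Merle \cite{M1}. He considered radial solutions of the $L^2$ critical equation and, assuming that no mass is lost at infinity, described subsequential limits, which may carry a point mass. For special unstable blow-up solutions, continuations with an undetermined phase were obtained in \cite{M2,MRS}. Formal and numerical studies include \cite{FK,EM,Ru}. For the critical gKdV equation, Lan \cite{La} found the limit for blow-up near the soliton. For semilinear heat equations, Baras and Cohen \cite{BC} showed by comparison arguments that blow-up can be \emph{complete}, meaning that the truncated solutions diverge at all later times. We know of no earlier identification of the limit for all blow-up solutions of a focusing Schr\"odinger equation. We give one here for \eqref{E:pNLS}.

\medskip
{\bf Notation.} We put
$$
\gamma=\frac{p-1}{2}>1,\qquad \sigma_c=\frac12-\frac1{p-1},\qquad \la t\ra=(1+|t|^2)^{1/2}.
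$$
The Fourier transform is $\hat g(\omega)=\int e^{-i\omega t}g(t)\,dt$, and $\chi_I$ is the characteristic function of $I$. We write $U(t)$ for the Schr\"odinger group on $L^2(\R)$ with a Dirichlet condition at $x=0$. In terms of odd and even parts,
\begin{equation}\label{E:U}
U(t)\varphi=e^{it\partial_x^2}\varphi_{\rm odd}+\sgn(x)\,e^{it\partial_x^2}\big(\sgn(x)\varphi_{\rm even}\big).
\end{equation}
Constants may depend on $p$, $\psi_0$ and the function $F$ below, but not on $\ep$.

\medskip
We shall use the following form of the local theory.

\begin{proposition}[\cite{AT,HL1}]\label{P:LWP}
For $\psi_0\in H^1$, equation \eqref{E:pNLS} has a unique maximal solution $\psi\in C([0,T),H^1)$, and it conserves $M$ and $E$. If $T<\infty$, then $\|\partial_x\psi(t)\|_{L^2}\to\infty$, and hence $|\psi(0,t)|\to\infty$, as $t\uparrow T$.
\end{proposition}

The saturated equation is
\begin{equation}\label{E:sat}
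i\partial_t\psi_\ep+\partial_x^2\psi_\ep+\delta(x)F_\ep(|\psi_\ep|^2)\psi_\ep=0,\qquad \psi_\ep(x,0)=\psi_0(x),
\end{equation}
where $F_\ep(\rho)=\ep^{-1}F(\ep^{1/\gamma}\rho)$. The two basic examples are the cut-off and the saturable nonlinearity,
\begin{equation}\label{E:ex}
F_\ep(|\psi|^2)=\min\big(|\psi|^{p-1},\ep^{-1}\big),\qquad
F_\ep(|\psi|^2)=\frac{|\psi|^{p-1}}{1+\ep|\psi|^{p-1}} .
\end{equation}
For a general $F:[0,\infty)\to[0,1]$, we set
$$
G(\rho)=\int_0^\rho F,\qquad \beta(\rho)=\frac{\rho F'(\rho)}{F(\rho)},\qquad \Sigma=\{\rho>0:\ \rho F(\rho)\le 2G(\rho)\},
$$
and consider the following hypotheses.
\begin{itemize}
\item[(H1)] $F$ is nondecreasing and locally Lipschitz, $F(\rho)/\rho^\gamma\to1$ as $\rho\to0$, and $1-F(\rho)+\rho F'(\rho)\le C/\rho$ for a.e.\ $\rho>0$.
\item[(H2)] There are $\theta>0$ and a rational function $R$ with $R(\infty)\ne0$ (possibly $R(\infty)=\infty$) such that $\rho^\theta=R(F(\rho))$ whenever $F(\rho)<1$.
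\item[(H3)] For each $\rho\in\Sigma$, $F$ is $C^1$ near $\rho$ and $\beta(\rho)<1/\sqrt2$.
\end{itemize}
The set $\Sigma$ parametrizes the standing waves of nonpositive energy when $\ep=1$. Hypothesis (H3) imposes on them the spectral condition of \cite{BKKS}, with $\beta=0$ allowed. Both examples \eqref{E:ex} satisfy (H1) and (H2). The cut-off satisfies (H3) for every $p>3$, and the saturable nonlinearity does so for $p\ge5$ (Lemma \ref{L:ex}). Under (H1), the solution $\psi_\ep$ is global.

We can now state our two results.

\begin{theorem}[complete blow-up]\label{T:complete}
Let $p>3$ and assume (H1) and (H2). Let $\psi_0\in H^1$ be such that the solution $\psi$ of \eqref{E:pNLS} blows up at $T<\infty$. Then $\psi_*=\lim_{t\uparrow T}\psi(t)$ exists in $L^2$. Moreover, there are $c>0$ and times $t_\ep\to T$ such that, for all small $\ep$,
$$
|\psi_\ep(0,t)|\ge c\,\ep^{-\frac1{p-1}},\qquad \|\partial_x\psi_\ep(t)\|_{L^2}\ge c\,\ep^{\sigma_c-1}\qquad\text{for all } t\ge t_\ep .
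$$
\end{theorem}

\begin{theorem}[continuation after blow-up]\label{T:main}
Assume in addition (H3), and define
$$
\Psi(t)=\psi(t)\quad(0\le t<T),\qquad \Psi(t)=U(t-T)\psi_*\quad(t\ge T).
$$
Then
$$
\lim_{\ep\to0}\ \sup_{t\ge0}\|\psi_\ep(t)-\Psi(t)\|_{L^2}=0 .
$$
\end{theorem}

Thus the whole family converges, and the limit does not depend on $F$. Neither mass nor phase information is lost. The collapse does not rebound: it leaves a core of vanishing mass which acts as a mirror, and after time $T$ no mass passes from one half-line to the other.

Theorem \ref{T:complete} covers the saturable nonlinearity for all $p>3$, but we obtain Theorem \ref{T:main} for it only when $p\ge5$. We do not treat the critical power $p=3$, nor regularization by damping or by a layer of positive width.

The mechanism is as follows. At the scale of the saturation, the energy is $o(1)$. A rigidity theorem shows that the collapse must radiate a fixed amount of energy at this scale. The core is left with negative energy and can never disperse. We then show that it oscillates with a slowly varying frequency of order $\ep^{-2}$, which forces $\psi_\ep(0,\cdot)$ to tend weakly to zero.

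Several ideas come from earlier work. The compactness and rigidity scheme is in the spirit of \cite{KM,AFH}. The study of limit trajectories through their spectrum in time is due to Komech and Komech \cite{KK1}. The square root branch point of the charge equation was exploited for linear time-periodic interactions in \cite{CCLR}. Blow-up rates are deduced from Liouville theorems by rescaling in, for example, \cite{PQS}.

Section 2 sets up the charge equation and a compactness result. Section 3 contains the rigidity theorem and the proof of Theorem \ref{T:complete}. Theorem \ref{T:main} is proved in Section 4.

\section{Charge equation, radiation bounds, and compactness}

We begin with the examples. They are the end members of the family
$$
F^{(n)}(\rho)=\rho^\gamma(1+\rho^{n\gamma})^{-1/n}\quad(n=1,2,\dots),\qquad F^{(\infty)}(\rho)=\min(\rho^\gamma,1).
$$

\begin{lemma}\label{L:ex}
Every $F^{(n)}$ satisfies (H1) and (H2). It satisfies (H3) if $n=\infty$, if $p\ge5$, or if $n$ is large depending on $p$.
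\end{lemma}

\begin{proof}
(H1) is clear. For (H2), take $R(V)=V^n/(1-V^n)$ and $\theta=n\gamma$ if $n<\infty$, and $R(V)=V$ and $\theta=\gamma$ if $n=\infty$. If $n=\infty$, then $\Sigma=[2\gamma/(\gamma+1),\infty)\subset(1,\infty)$, and $\beta=0$ there.

If $n<\infty$, then $\beta=\gamma/(1+\rho^{n\gamma})$ and
$$
\frac{G(\rho)}{\rho F(\rho)}=\int_0^1\Big(1+\frac\beta\gamma(x^{-n\gamma}-1)\Big)^{-1/n}dx .
$$
This decreases in $\beta$. So (H3) holds if its value $I(n,\gamma)$ at $\beta=1/\sqrt2$ is less than $1/2$. The function $I$ decreases in $\gamma$, by convexity of $\gamma\mapsto x^{-n\gamma}$. It decreases in $n$, by the power mean inequality, and tends to $1/(\gamma+1)<1/2$ as $n\to\infty$. Finally, with $s=2\sqrt2-1$,
$$
I(1,2)=\frac{1+s}{s}\Big(1-\frac{\arctan\sqrt s}{\sqrt s}\Big)=0.478\ldots<\frac12 .\qedhere
$$
\end{proof}

From now on (H1) and (H2) are assumed. Then $0<F(\rho)\le C\rho^\gamma$ for $\rho>0$, and $\cF(z):=F(|z|^2)z$ is globally Lipschitz. Also $\inf\Sigma>0$, because $2G/(\rho F)\to2/(\gamma+1)<1$ as $\rho\to0$. We put $F_0(\rho)=\rho^\gamma$ and $G_\mu(\rho)=\int_0^\rho F_\mu$. Note that $F_1=F$, and that $F_\mu\to F_0$ locally uniformly as $\mu\to0$.

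We recall the smoothing estimate \cite[Proposition 2.1]{AFH},
\begin{equation}\label{E:smooth}
\big\|[e^{it\partial_x^2}\varphi](0)\big\|_{\dot H_t^{(2\sigma+1)/4}}\le C\|\varphi\|_{\dot H^\sigma}.
\end{equation}
The case $\sigma=0$, Sobolev embedding and duality give
\begin{equation}\label{E:dual}
\Big\|\int e^{-is\partial_x^2}\delta\, g(s)\,ds\Big\|_{L^2}\le C\|g\|_{L^{4/3}} .
\end{equation}

If $F\in C^1$, then by \cite{KK2} equation \eqref{E:sat} has a unique global solution in $C(\R,H^1)$. It is bounded in $H^1$, is given by Duhamel's formula, and conserves the mass and $\|\partial_x\psi_\ep\|_{L^2}^2-G_\ep(|\psi_\ep(0,t)|^2)$. The same holds for Lipschitz $F$, by uniform approximation. Indeed, the traces at $x=0$ converge by Gronwall's inequality, and the solutions converge in $L^2$ by \eqref{E:dual}. The limit satisfies the energy inequality, which uniqueness and time reversal turn into an equality.

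For $\lambda\ge\ep$, the rescaled function
\begin{equation}\label{E:rescale}
u(x,t)=\lambda^{\frac1{p-1}}\psi_\ep(\lambda x,\lambda^2t)
\end{equation}
solves \eqref{E:sat} with $\ep$ replaced by $\mu=\ep/\lambda$. Its initial datum satisfies
\begin{equation}\label{E:data}
\|\hat u_0\|_{L^1}=C\lambda^{\frac1{p-1}},\qquad \|u_0\|_{\dot H^\sigma}=\lambda^{\sigma-\sigma_c}\|\psi_0\|_{\dot H^\sigma}\quad(0\le\sigma\le1).
\end{equation}
We define, on the whole time axis,
$$
q_0(t)=[e^{it\partial_x^2}u_0](0),\qquad
q(t)=\begin{cases}u(0,t),&t\ge0,\\ q_0(t),&t<0,\end{cases}\qquad
f=\chi_{(0,\infty)}F_\mu(|q|^2)q .
$$

Let $\kappa$ be the causal half-derivative
\begin{equation}\label{E:kappa}
\kappa g(t)=c_0\int_0^\infty\frac{g(t)-g(t-s)}{s^{3/2}}\,ds,\qquad c_0=\frac{e^{-i\pi/4}}{2\sqrt\pi}.
\end{equation}
Its symbol $\kappa(\omega)$ equals $\sqrt\omega$ for $\omega\ge0$ and $-i\sqrt{|\omega|}$ for $\omega<0$. Thus $\kappa^2=-i\partial_t$. The inverse of $2\kappa+1$ is the convolution with
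$$
k(t)=\chi_{(0,\infty)}(t)\,\frac{2e^{-i\pi/4}}{\pi}\int_\R\frac{y^2e^{-ty^2}}{1-4iy^2}\,dy,\qquad |k(t)|\le C\min(t^{-1/2},t^{-3/2}).
$$
Both kernels are $O(t^{-3/2})$ at infinity. Hence $k*$ and $\kappa$ act on functions that are $O(\la t\ra^{1/3})$, the latter in the sense of distributions, and both commute with the Poisson integral. Duhamel's formula at $x=0$ is the charge equation
\begin{equation}\label{E:charge}
2\kappa(q-q_0)=f,\qquad\text{or equivalently}\qquad q-q_0=k*(q-q_0+f).
\end{equation}

Radiation is carried by the negative frequencies of $f$. For a tempered distribution $g$, put
$$
\cN(g)^2=\frac1{2\pi}\int_{-\infty}^0|\omega|^{1/2}|\hat g(\omega)|^2d\omega=\frac1{2\pi}\int_\R\xi^2|\hat g(-\xi^2)|^2d\xi,
$$
with the value $+\infty$ if $\hat g\notin L^2_{\rm loc}(-\infty,0)$. The functional $\cN$ is translation invariant, and lower semicontinuous under convergence in $\mathcal S'$. Let $\Phi$ be the set of functions $\phi$ with $\hat\phi\in C_c^\infty(-\infty,0)$.

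\begin{proposition}[radiation bounds]\label{P:rad}
For all $t\in\R$ and $\phi\in\Phi$,
\begin{gather}
\cN(\chi_{(-\infty,t]}f)\le G_\mu(|q(t)|^2)^{1/2}+2\|\partial_xu_0\|_{L^2},\label{E:radE}\\
\|\phi*f\|_{L^2(\R)}\le C_\phi\|u_0\|_{L^2}.\label{E:radM}
\end{gather}
\end{proposition}

\begin{proof}
Let $t\ge0$ and $g=\chi_{(-\infty,t]}f$. Duhamel's formula reads
$$
e^{it\xi^2}\hat u(\xi,t)-\hat u_0(\xi)=i\hat g(-\xi^2).
$$
Energy conservation gives $\|\partial_xu(t)\|_{L^2}^2\le\|\partial_xu_0\|_{L^2}^2+G_\mu(|q(t)|^2)$, and \eqref{E:radE} follows. Mass conservation gives $\int_{-\infty}^0|\omega|^{-1/2}|\hat g|^2d\omega\le C\|u_0\|_{L^2}^2$. Hence $\|\phi*g\|_{L^2}\le C_\phi\|u_0\|_{L^2}$, and we let $t\to\infty$ using Fatou's lemma.
\end{proof}

\begin{lemma}\label{L:growth}
Let $\lambda=\ep$ be small. Then $\|q\|_{L^\infty}\le C\|u_0\|_{L^2}$, and
\begin{equation}\label{E:growth}
|q(t')|\le|q(t)|+C\la t-t'\ra^{1/3}\qquad(t,t'\in\R).
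\end{equation}
\end{lemma}

\begin{proof}
Put $h=(1-F(|q|^2))q$. By (H1), $|h|\le C/(1+|q|)$. For $t\ge0$, let
$$
\zeta(t)=\frac12\int e^{-|x|/2}u(x,t)\,dx,
$$
and let $\zeta_0$ be the same quantity for $e^{it\partial_x^2}u_0$. The Laplace transform in time of $u-e^{it\partial_x^2}u_0$ is $e^{-\kappa|x|}$ times that of $q-q_0$. Therefore $\zeta-\zeta_0=2k*(q-q_0)$, and \eqref{E:charge} yields
$$
q-\zeta=q_0-\zeta_0+k*\big(\chi_{(0,\infty)}(q_0-h)\big).
$$
Thus $|q-\zeta|\le C$ by \eqref{E:data}. This gives the first claim, since $|\zeta|\le C\|u_0\|_{L^2}$ and $\|u_0\|_{L^2}\to\infty$.

The equation for $u$ gives $\zeta'=\frac i4\zeta-\frac i2h$. Since $\bar qh$ is real,
$$
\Big|\frac d{dt}|\zeta|^2\Big|=\big|\Im\big((\bar\zeta-\bar q)h\big)\big|\le\frac{C}{1+|\zeta|}.
$$
So $(1+|\zeta|^2)^{3/2}$ is uniformly Lipschitz, which proves \eqref{E:growth} for $t,t'\ge0$. For $t\le0$, the function $q=q_0$ is uniformly bounded.
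\end{proof}

We call \emph{trajectory for $F$} a continuous function $q:\R\to\C$, with $q(t)=O(\la t\ra^{1/3})$, such that $f=F(|q|^2)q$ satisfies
\begin{equation}\label{E:traj}
2\kappa q=f,\qquad \cN(\chi_{(-\infty,t]}f)^2\le G(|q(t)|^2)\quad\text{for all }t\in\R .
\end{equation}
A \emph{trajectory for $F_0$} is defined in the same way with $F_0$ and $G_0$, and is required to be bounded. A trajectory is \emph{non-radiating} if $\hat f=0$ on $(-\infty,0)$.

\begin{proposition}[compactness]\label{P:compact}
Let $u_n$ be given by \eqref{E:rescale} with $\ep_n\le\lambda_n\to0$, and let $\tau_n\ge0$. Assume one of the following.
\begin{itemize}
\item[(a)] $\lambda_n=\ep_n$, and $q_n(\tau_n)$ is bounded.
\item[(b)] $\ep_n/\lambda_n\to0$, and $|q_n|\le2$ on $(-\infty,\tau_n+T_n]$, where $T_n\to\infty$.
\end{itemize}
Then, along a subsequence, $q_n(\tau_n+\cdot)\to q$ and $f_n(\tau_n+\cdot)\to f$ locally uniformly. Here $q$ is a trajectory for $F$ in case (a), and for $F_0$ in case (b). Likewise, any sequence of translates of a trajectory for $F_0$ has a subsequence converging locally uniformly to a trajectory for $F_0$.
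\end{proposition}

\begin{proof}
The free traces $q_{0,n}$ tend to zero uniformly. The translated $q_n$ and $f_n$ are bounded by $C\la t\ra^{1/3}$. This holds on $\R$ in case (a), by Lemma \ref{L:growth}, and on $(-\infty,T_n]$ in case (b), which suffices by causality.

The kernel $k$ is continuous under translation in $L^1(\la t\ra^{1/3}dt)$. So the second form of \eqref{E:charge} gives local equicontinuity of $q_n-q_{0,n}$. We extract a limit and pass to the limit in \eqref{E:charge} by dominated convergence. The inequality in \eqref{E:traj} follows from \eqref{E:radE}, \eqref{E:data} and lower semicontinuity. The last statement has the same proof.
\end{proof}

\section{Rigidity and complete blow-up}

We shall use the following standard facts; see \cite[Chapter II]{Ga}. Let $g$ be continuous and $O(\la t\ra^{1/3})$, with $\hat g=0$ on $(-\infty,0)$. Then $g/(t+i)$ belongs to the Hardy space of the upper half-plane $\C_+$. The Poisson integral of $g$ is holomorphic in $\C_+$, continuous up to $\R$, and $O(\la z\ra^{1/3})$. By reflection,
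\begin{equation}\label{E:uniq}
\text{if such a function $g$ vanishes on an interval, then } g\equiv0 .
\end{equation}

\begin{proposition}[rigidity]\label{P:rigid}
A non-radiating trajectory for $F_0$ is zero. A nonzero non-radiating trajectory for $F$ has the form $q(t)=q(0)e^{i\nu t}$, where $\rho=|q(0)|^2\in\Sigma$ and $\nu=F(\rho)^2/4$.
\end{proposition}

\begin{proof}
We treat both cases together, taking $R(V)=V$ and $\theta=\gamma$ for $F_0$. Let $q\not\equiv0$ be non-radiating.

\emph{Step 1: holomorphic extension.} The symbol $\kappa(\omega)$ is smooth and nonzero for $\omega<0$, so $\hat q=0$ on $(-\infty,0)$ as well. Thus $q$ and $f$ extend holomorphically to $\C_+$, and $2\kappa q=f$ on horizontal lines. We rotate the contour in \eqref{E:kappa} to $s\in-i(0,\infty)$ and integrate by parts. This gives
\begin{equation}\label{E:vertical}
f(t+iy)=-\frac2{\sqrt\pi}\int_0^\infty Q'(y+s)\,\frac{ds}{\sqrt s},\qquad Q(y):=q(t+iy).
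\end{equation}
Cauchy's estimates give $Q^{(j)}(y)=O(y^{1/3-j})$ as $y\to\infty$.

The function $q$ has no real zero. Indeed, if $q(t_0)=0$, then $\cN(\chi_{(-\infty,t_0]}f)=0$ by \eqref{E:traj}. Applying \eqref{E:uniq} first to $\chi_{(-\infty,t_0]}f$ and then to $f$, we get $f\equiv0$, and so $q\equiv0$.

Hence $V=f/q$ is meromorphic in $\C_+$, and is continuous, positive and bounded on $\R$. By reflection it is meromorphic in $\C$, with no real pole. In the next two steps we suppose that $V$ is not constant, and reach a contradiction.

\emph{Step 2: $V$ is entire.} The set $\{t\in\R:V(t)=1\}$ is discrete. So (H2) and continuity give $|q|^{2\theta}=R(V)$ on $\R$. Put $q^*(z)=\overline{q(\bar z)}$ for $\Im z\le0$. The formula
\begin{equation}\label{E:pseudo}
q=R(V)^{1/\theta}/q^*
\end{equation}
continues $q$ across $\R$.

We continue $q$ downwards along a vertical line, and suppose that we meet a first singular point $z_1=t+iy_1$. By \eqref{E:pseudo}, near $z_1$ we have $q=(z-z_1)^\alpha g(z)$, where $g$ is holomorphic, $g(z_1)\neq0$, and $\alpha\in\R\setminus\{0,1,2,\dots\}$. The identity \eqref{E:vertical}, with $f=Vq$, persists for $y>y_1$ by analyticity.

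Fix an integer $j>\max(\alpha,0)$. As $y\downarrow0$, we have $Q^{(j+1)}(y_1+y)\sim c\,y^{\alpha-j-1}$ with $c\ne0$. Differentiating \eqref{E:vertical} $j$ times, we obtain
$$
\partial_y^j f(z_1+iy)\sim-\frac{2c}{\sqrt\pi}\,y^{\alpha-j-\frac12}\int_0^\infty(1+s)^{\alpha-j-1}\frac{ds}{\sqrt s},
$$
and the last integral is finite and positive. On the other hand, $f=Vq$ and all its derivatives are products of $y^\alpha$ with meromorphic functions of $y$. Their leading exponents lie in $\alpha+\mathbb Z$, which is a contradiction.

So $q$ is entire, and by \eqref{E:vertical} the meromorphic function $f=Vq$ has no pole. If $V$ had a pole, it would have one in the lower half-plane, and $q$ would vanish there. Then $|R(V)|=|qq^*|^\theta$ would vanish at that point, contradicting $R(\infty)\ne0$. Thus $V$ is entire.

\emph{Step 3: $V$ is bounded.} The function $q/(z+i)$ is bounded in $\C_+$, and is analytic and nonzero on $\R$. Its canonical factorization is therefore $e^{i\omega_0z}B(z)O(z)$, where $\omega_0\ge0$, $B$ is a Blaschke product and $O$ is outer. In particular $|q(z)|\le C|z+i|e^{-\omega_0\Im z}$. By Cauchy's estimates and \eqref{E:vertical}, $f$ obeys the same bound.

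Thus $e^{-i\omega_0z}f/(z+i)$ is bounded in $\C_+$. It is divisible by $B$, because $V$ has no pole. So $V$ is a bounded holomorphic function divided by an outer function. Since $V$ is bounded on $\R$, Smirnov's maximum principle shows that it is bounded in $\C_+$, and by symmetry in $\C$. Liouville's theorem gives the contradiction.

\emph{Step 4: conclusion.} We now know that $V$ is a positive constant. Put $\nu=V^2/4$. From $2\kappa q=Vq$ we see that $\hat q$ is supported in $\{0,\nu\}$. As $q$ grows sublinearly and $\kappa$ annihilates constants, $q=q(0)e^{i\nu t}$. With $\rho=|q(0)|^2$,
$$
\cN(\chi_{(-\infty,0]}f)^2=\frac{V^2\rho}{2\pi}\int_\R\frac{\xi^2\,d\xi}{(\xi^2+\nu)^2}=\frac{\rho V}2 .
$$
For $F$, the inequality in \eqref{E:traj} now says that $\rho\in\Sigma$. For $F_0$, it says that $\frac12\le\frac1{\gamma+1}$, which is false because $p>3$.
\end{proof}

For $A>|\psi_0(0)|$, let $\tau_\ep(A)\in(0,\infty]$ be the first time at which $|\psi_\ep(0,t)|=A$. The next lemma shows that a large amplitude doubles at the self-similar rate until the saturation is felt.

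\begin{lemma}\label{L:double}
There are $A_0$, $\mu_0>0$ and $C$ such that, if $A\ge A_0$, $\ep A^{p-1}\le\mu_0$ and $\tau_\ep(A)<\infty$, then
$$
\tau_\ep(2A)\le\tau_\ep(A)+CA^{-2(p-1)} .
$$
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $A_n\to\infty$, $\ep_nA_n^{p-1}\to0$ and $C_n\to\infty$. We rescale with $\lambda_n=A_n^{-(p-1)}$ and apply Proposition \ref{P:compact}(b). This yields a trajectory $q$ for $F_0$ with $|q(0)|=1$.

Letting $t\to\infty$ in \eqref{E:traj}, we find $\cN(f)<\infty$. So for $\phi\in\Phi$, the uniformly continuous function $\phi*f$ lies in $L^2$, and tends to zero at infinity. Every limit of translates $q(s_j+\cdot)$ with $s_j\to\infty$ is therefore non-radiating, and vanishes by Proposition \ref{P:rigid}. Thus $q(t)\to0$ as $t\to\infty$. Now \eqref{E:traj} gives $\cN(f)=0$. So $q$ itself is non-radiating, hence zero, which is a contradiction.
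\end{proof}

We fix $\eta>0$ with $\eta^2<\inf\Sigma$ and $\eta^{p-1}\le\mu_0$, and we set
$$
t_\ep=\tau_\ep\big(\eta\,\ep^{-\frac1{p-1}}\big).
$$

\begin{proposition}[convergence up to the collapse]\label{P:before}
Let $T<\infty$. Then $t_\ep\to T$, and for small $\ep$,
\begin{equation}\label{E:typeI}
|\psi_\ep(0,t)|\le C(t_\ep-t)^{-\frac1{2(p-1)}}\qquad(0\le t<t_\ep).
\end{equation}
Moreover, $\psi_*$ exists, $\Psi\in C([0,\infty),L^2)$, and $\sup_{0\le t\le t_\ep}\|\psi_\ep(t)-\Psi(t)\|_{L^2}\to0$.
\end{proposition}

\begin{proof}
By Gronwall's inequality for the charge equation, $\psi_\ep(0,\cdot)\to\psi(0,\cdot)$ locally uniformly on $[0,T)$. Hence $\liminf t_\ep\ge T$. Since $|\psi(0,t)|\to\infty$, we also have $\tau_\ep(A)<T$ for fixed $A$ and small $\ep$. Iterating Lemma \ref{L:double} gives
$$
t_\ep\le\tau_\ep(A)+CA^{-2(p-1)}\qquad\text{for }A_0\le A\le\eta\,\ep^{-\frac1{p-1}} .
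$$
Thus $t_\ep\to T$. The choice $A=|\psi_\ep(0,t)|$ proves \eqref{E:typeI} when this quantity is at least $A_0$. In the other case \eqref{E:typeI} is trivial, because $t_\ep$ is bounded.

The sources $\chi_{(0,t_\ep)}F_\ep(|\psi_\ep(0,t)|^2)\psi_\ep(0,t)$ converge a.e.\ to $\chi_{(0,T)}|\psi|^{p-1}\psi(0,t)$. They are bounded by $C(t_\ep-t)^{-p/(2(p-1))}$, and $\frac43\cdot\frac p{2(p-1)}<1$ because $p>3$. So they converge in $L^{4/3}$, by Vitali's theorem. By \eqref{E:dual} and Duhamel's formula, $\psi$ extends continuously in $L^2$ to $[0,T]$, and
$$
\sup_{t\ge0}\big\|\psi_\ep(\min(t,t_\ep))-\psi(\min(t,T))\big\|_{L^2}\to0 .
$$
Since $\Psi$ is continuous at $T$, the last claim follows.
\end{proof}

In the rest of the paper we take $\lambda=\ep$ in \eqref{E:rescale} and put $t_*=t_\ep/\ep^2$. Thus $|q(t_*)|=\eta$.

\begin{proof}[Proof of Theorem \ref{T:complete}]
We claim that there is $c>0$ such that, for small $\ep$,
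\begin{equation}\label{E:trap}
|q(t)|\ge c\qquad\text{for all }t\ge t_* .
\end{equation}
If not, there are $\ep_n\to0$ and $s_n\ge0$ with $q_n(t_{*,n}+s_n)\to0$. We may assume that $s_n\to s\in[0,\infty]$. By Proposition \ref{P:compact}(a), we may also assume that $q_n(t_{*,n}+\cdot)$ converges to a trajectory $q$ with $|q(0)|=\eta$. By \eqref{E:radE} and lower semicontinuity,
$$
\cN(\chi_{(-\infty,s)}f)=0 .
$$
If $s<\infty$, then $q(s)=0$, and \eqref{E:uniq} gives $f=0$ on $(-\infty,s]$. This contradicts $q(0)\ne0$. If $s=\infty$, then $q$ is non-radiating, and Proposition \ref{P:rigid} gives $\eta^2\in\Sigma$. This contradicts the choice of $\eta$, and \eqref{E:trap} is proved.

By energy conservation and \eqref{E:data}, we have $\|\partial_xu(t)\|_{L^2}^2\ge G(c^2)-o(1)$ for $t\ge t_*$. Undoing the scaling and using Proposition \ref{P:before}, we obtain the theorem.
\end{proof}

\section{Continuation after blow-up}

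We now assume (H3) as well, and put $m=\|u_0\|_{L^2}=\ep^{-\sigma_c}\|\psi_0\|_{L^2}$. The set $\Sigma$ is closed, and $\beta(\rho)\le C/\rho$ for $\rho\ge c^2/4$. Hence
$$
\beta_0:=\sup_\Sigma\beta<1/\sqrt2 .
$$
We set $\beta=0$ at points where $F$ is not differentiable.

For $H^1$ data, $q$ need not be differentiable. We first remove its rough part, which is small.

\begin{lemma}\label{L:w}
There are a constant $\Lambda>0$ and a continuous function $w$, with $\|w\|_{H^{1/2}(\R)}+\|w\|_{L^\infty}\to0$ as $\ep\to0$, such that $v=q-w$ satisfies
\begin{equation}\label{E:v}
2\kappa v=\cF(v)+\Lambda w\quad\text{on }\R .
\end{equation}
Moreover, $\|v\|_{L^{2p}(-\infty,t_*)}\le C$. Finally, $v\in H^1_{\rm loc}$, and
\begin{equation}\label{E:local}
|v(\tau)|\le A\quad\Longrightarrow\quad\|v\|_{H^1(\tau-L,\tau+L)}\le C_{A,L}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{E:charge}, we have $2\kappa q=\cF(q)+g$, where $g=2\kappa q_0-\chi_{(-\infty,0]}\cF(q_0)$. By \eqref{E:smooth}, Sobolev embedding and \eqref{E:data},
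$$
\|\kappa q_0\|_{L^2}\le C\|u_0\|_{\dot H^{1/2}}\to0,\qquad\|q_0\|_{L^{2p}}\le C\|u_0\|_{\dot H^{1/2-1/p}}\to0 .
$$
So $\|g\|_{L^2}\to0$.

The inverse of $2\kappa+\Lambda$ has kernel $k_\Lambda(t)=\Lambda k(\Lambda^2t)$, whose $L^1$ norm is $\|k\|_{L^1}/\Lambda$. Since $k_\Lambda*2\kappa q_0=q_0-\Lambda k_\Lambda*q_0$, the function $k_\Lambda*g$ tends to zero in $L^2\cap L^\infty$. For a large fixed $\Lambda$, we solve
$$
w=k_\Lambda*\big(g+\cF(q)-\cF(q-w)\big)
$$
by contraction among continuous functions in $L^2\cap L^\infty$. Then $w\to0$ in this space. It also tends to zero in $H^{1/2}$, because $|\hat k_\Lambda(\omega)|\le C\la\omega\ra^{-1/2}$. Subtracting the equations for $q$ and $w$ gives \eqref{E:v}.

On $[0,t_*)$ we have $|q|\le\min\big(\eta,C(t_*-t)^{-1/(2(p-1))}\big)$, by \eqref{E:typeI}. Together with the bounds on $q_0$ and $w$, this proves the $L^{2p}$ estimate.

For \eqref{E:local}, we write $v=k*(v+\cF(v)+\Lambda w)$ and note that $|v(t)|\le A+C\la t-\tau\ra^{1/3}$ by \eqref{E:growth}. Convolution with $k$ gains half a derivative locally, and distant times give a $C^1$ contribution since $k'(t)=O(t^{-5/2})$. So $v$ is bounded in $H^{1/2}$ near $[\tau-L,\tau+L]$. The same is then true of $\cF(v)$, as $\cF$ is Lipschitz. Using the equation once more, we obtain the $H^1$ bound.
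\end{proof}

We define
$$
V=F(|v|^2),\qquad r=\partial_tv-\frac i4V^2v .
$$
For a standing wave, $r$ would vanish. The main estimate of this section controls $r$ for all times after the collapse.

\begin{proposition}[slow variation of the core]\label{P:slow}
For small $\ep$, we have $\|r\|_{L^2(t_*,\infty)}\le Cm$.
\end{proposition}

\begin{proof}
On $[t_*,\infty)$, both $|v|$ and $V$ are bounded below, by \eqref{E:trap}. There we put $a=\partial_t|v|=\Re(\bar vr)/|v|$. Writing $\beta$ for $\beta(|v|^2)$, we have a.e.
\begin{equation}\label{E:Vt}
\partial_tV=2\beta V\frac{a}{|v|},\qquad\text{so that}\qquad|v||\partial_tV|\le C|r| .
\end{equation}
By \eqref{E:growth}, $|v(t')|\le C|v(t)|\la t-t'\ra^{1/3}$ for $t\ge t_*$. Hence, for $0\le s\le t-t_*$,
\begin{equation}\label{E:diff}
|V(t)-V(t-s)|\,|v(t-s)|\le C\la s\ra^{1/3}\int_0^s|r(t-\sigma)|\,d\sigma .
\end{equation}

We shall choose parameters $S,L\ge1$ and $\vartheta\in(0,1)$. Until they are chosen, constants denoted by $C$ do not depend on them. We fix $t_1>t_*$ and put
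$$
X=\|r\|_{L^2(t_*,t_1)},\qquad Y=\|a\|_{L^2(t_*,t_1)} .
$$
Both are finite, by Lemma \ref{L:w}.

\emph{Step 1: a commutator identity.} We apply $2\kappa$ to \eqref{E:v} and use $\kappa^2=-i\partial_t$. This gives
$$
-4i\partial_tv=V(Vv+\Lambda w)+2[\kappa,V]v+2\Lambda\kappa w ,
$$
that is,
\begin{equation}\label{E:comm}
r(t)=\frac{ic_0}2\int_0^\infty\big(V(t)-V(t-s)\big)v(t-s)\frac{ds}{s^{3/2}}+\frac{i\Lambda}4(Vw+2\kappa w).
\end{equation}
The last term is bounded in $L^2(\R)$.

\emph{Step 2: the memory tail.} Let $\ell=t-t_*\ge S$. By H\"older's inequality and Lemma \ref{L:w}, the range $s>\ell$ in \eqref{E:comm} contributes at most $C\ell^{-\frac12-\frac1{2p}}$.

In the range $S<s<\ell$, we substitute $v=-4iV^{-2}(\partial_tv-r)$ and integrate by parts in the term containing $\partial_tv$. The weight
$$
b(s)=\big(V(t)-V(t-s)\big)V(t-s)^{-2}s^{-3/2}
$$
satisfies $|b|\le Cs^{-3/2}$ and
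$$
|b'(s)|\le C|\partial_tV(t-s)|s^{-3/2}+C|V(t)-V(t-s)|s^{-5/2}.
$$
We use \eqref{E:Vt}, \eqref{E:diff} and $|v(t_*)|\le C$. This range then contributes at most a constant times
\begin{multline*}
\int_S^\ell\frac{|r(t-s)|}{s^{3/2}}\,ds+S^{-7/6}\int_0^S|r(t-\sigma)|\,d\sigma\\
+\int_S^\ell s^{-13/6}\int_0^s|r(t-\sigma)|\,d\sigma\,ds+\ell^{-3/2}.
\end{multline*}
This is at most $C\int_0^\ell(S+\sigma)^{-7/6}|r(t-\sigma)|\,d\sigma+\ell^{-3/2}$.

In the range $s<S$, we insert \eqref{E:Vt}. Altogether, for $t\ge t_*+S$,
\begin{equation}\label{E:main}
\frac{\overline{v(t)}}{|v(t)|}\,r(t)=\frac{ic_0}2\int_0^S\!\!\int_0^sa(t-\sigma)\Gamma(t,s,\sigma)\,d\sigma\frac{ds}{s^{3/2}}+e(t),
\end{equation}
where
$$
\Gamma(t,s,\sigma)=2(\beta V)(t-\sigma)\frac{v(t-s)\overline{v(t)}}{|v(t-\sigma)|\,|v(t)|}
$$
and, by Young's inequality,
\begin{equation}\label{E:e}
\|e\|_{L^2(t_*+S,t_1)}\le CS^{-1/6}X+C .
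\end{equation}
The real part of the left side of \eqref{E:main} is $a(t)$. From now on we extend $a$ and $r$ by zero outside $[t_*,t_1]$, and $e$ by zero outside $[t_*+S,t_1]$.

\emph{Step 3: good windows.} Let $J_\tau=[\tau,\tau+L]$, $J_\tau^+=[\tau-S,\tau+L]$ and $\nu_0=F(\inf\Sigma)^2/4$. We call $\tau$ \emph{good} if $\tau\ge t_*+S$ and there are constants $\bar\beta\in[0,\beta_0]$ and $\nu\in[\nu_0,\frac14]$ such that
$$
\big|\Gamma(t,s,\sigma)-4\bar\beta\sqrt\nu\,e^{-i\nu s}\big|\le\vartheta\qquad(t\in J_\tau,\ 0<\sigma<s<S).
$$
For such $\tau$, we introduce the causal kernel
$$
K(\sigma)=2ic_0\sqrt\nu\int_\sigma^\infty e^{-i\nu s}s^{-3/2}ds\qquad(\sigma>0).
$$
It satisfies $|K(\sigma)|\le C\min(\sigma^{-1/2},\sigma^{-3/2})$. On $J_\tau\cap(-\infty,t_1]$, the double integral term in \eqref{E:main} equals $\bar\beta K*(\chi_{J_\tau^+}a)$ plus an error. By Young's inequality, the $L^2$ norm of this error is at most $d\|a\|_{L^2(J_\tau^+)}$, where
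$$
d=C(S^{-1/2}+\vartheta S^{1/2}).
$$

From \eqref{E:kappa} we compute
$$
\hat K(\Omega)=2\sqrt\nu\,\frac{\kappa(\nu+\Omega)-\kappa(\nu)}{\Omega}=\frac2{1+\kappa(1+\Omega/\nu)} .
$$
In particular $|\hat K|\le2$. Put $z_+=\kappa(1+\Omega/\nu)$ and $z_-=\overline{\kappa(1-\Omega/\nu)}$. Since $z_+^2+z_-^2=2$, the Fourier transform of $\Re K$ is
$$
\frac1{1+z_+}+\frac1{1+z_-}=\frac2{z_++z_-}.
$$
Either $z_+$ and $z_-$ are both nonnegative, or one is real and the other imaginary. In both cases $|z_++z_-|^2\ge|z_+|^2+|z_-|^2\ge2$. So convolution with $\Re K$ has norm at most $\sqrt2$ on $L^2$.

We take the real part and the modulus of \eqref{E:main}. Since $a$ is real, we get for good $\tau$
\begin{equation}\label{E:good}
\begin{aligned}
\|a\|_{L^2(J_\tau)}&\le(\sqrt2\beta_0+d)\|a\|_{L^2(J_\tau^+)}+\|e\|_{L^2(J_\tau)},\\
\|r\|_{L^2(J_\tau)}&\le(2+d)\|a\|_{L^2(J_\tau^+)}+\|e\|_{L^2(J_\tau)}.
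\end{aligned}
\end{equation}

\emph{Step 4: bad windows.} Let $\mathcal B$ be the set of $\tau\ge t_*-L$ that are not good. Suppose that $|v(\tau)|$ is large, depending on $S,L,\vartheta$. Then \eqref{E:growth} shows that $\tau\ge t_*+S$ and that $|v|$ is large on $J_\tau^+$. Since $\beta(\rho)\le C/\rho$, such a $\tau$ is good, with $\bar\beta=0$. Hence $|v|$ is bounded on $\mathcal B$, and \eqref{E:local} gives
\begin{equation}\label{E:bad}
\|a\|_{L^2(J_\tau)}\le\|r\|_{L^2(J_\tau)}\le C_{S,L,\vartheta}\qquad(\tau\in\mathcal B).
\end{equation}

Choose $\phi_j\in\Phi$ such that the $\hat\phi_j$ are dense in $C_c^\infty(-\infty,0)$. We claim that there is $N=N(S,L,\vartheta)$ such that
\begin{equation}\label{E:claim}
\max_{j\le N}|\phi_j*f(\tau)|>\frac1N\qquad\text{if }\ep<\frac1N,\ \tau\in\mathcal B,\ \tau\ge t_*+S .
\end{equation}
Otherwise we take a counterexample $(\ep_N,\tau_N)$ for each $N$. By Proposition \ref{P:compact}(a), a subsequence of the translates $q_N(\tau_N+\cdot)$ converges to a trajectory. It is nonzero by \eqref{E:trap}. It is non-radiating, because $\phi_j*f(0)=0$ for all $j$. By Proposition \ref{P:rigid}, it equals $q(0)e^{i\nu t}$ with $\rho=|q(0)|^2\in\Sigma$ and $F(\rho)=2\sqrt\nu$.

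The translates of $v_N$ have the same limit, and $\beta$ is continuous near $\rho$ by (H3). So $\tau_N$ is good for large $N$, with $\bar\beta=\beta(\rho)$. This contradiction proves \eqref{E:claim}. Chebyshev's inequality and \eqref{E:radM} now give
\begin{equation}\label{E:count}
|\mathcal B|\le C_{S,L,\vartheta}\,m^2 .
\end{equation}

\emph{Step 5: summation.} For $g\in L^2(\R)$ we have
$$
\int\|g\|_{L^2(J_\tau)}^2d\tau=L\|g\|_{L^2}^2,\qquad\int\|g\|_{L^2(J_\tau^+)}^2d\tau=(L+S)\|g\|_{L^2}^2 .
$$
We take the $L^2(d\tau)$ norms of \eqref{E:good} and \eqref{E:bad}, and use \eqref{E:e} and \eqref{E:count}. This gives
\begin{align*}
Y&\le(\sqrt2\beta_0+d)(1+S/L)^{1/2}\,Y+CS^{-1/6}X+C_{S,L,\vartheta}\,m,\\
X&\le(2+d)(1+S/L)^{1/2}\,Y+CS^{-1/6}X+C_{S,L,\vartheta}\,m .
\end{align*}
Recall that $\sqrt2\beta_0<1$. We choose $S$ large, and then $L$ large and $\vartheta$ small. The terms in $X$ and $Y$ on the right can then be absorbed, and $X\le Cm$. This bound does not depend on $t_1$.
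\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We first show that the trace at the origin tends weakly to zero. Let $g\in C^1(\R)\cap L^2\cap L^\infty$, with $g'\in L^1$. We write $v=-4iV^{-2}(\partial_tv-r)$ and integrate by parts. By \eqref{E:Vt}, Lemmas \ref{L:growth} and \ref{L:w}, and Proposition \ref{P:slow}, for every $t_1\ge t_*$,
$$
\Big|\int_{t_*}^{t_1}q\,g\,dt\Big|\le Cm\big(\|g\|_{L^\infty}+\|g'\|_{L^1}+\|g\|_{L^2}\big).
$$
We apply this to $g(\ep^2t)$ and undo the scaling. Since $\sigma_c+\frac1{p-1}=\frac12$, we find
\begin{equation}\label{E:weak}
\sup_{t\ge t_\ep}\Big|\int_{t_\ep}^t\psi_\ep(0,s)g(s)\,ds\Big|\le C_g\,\ep^{2-\frac1{p-1}}\,\ep^{-\sigma_c}\,\ep^{-1}=C_g\,\ep^{1/2}.
\end{equation}

Now let $\varphi\in C_c^\infty(\R\setminus\{0\})$. The function $U(t-T)\varphi$ lies in $H^1$ and vanishes at $x=0$. Let $j(t)$ be the jump of its $x$-derivative at the origin. By \eqref{E:U}, $j$ is smooth, and $j$ and $j'$ are $O(\la t\ra^{-3/2})$. Equation \eqref{E:sat} gives
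$$
\frac d{dt}\int\psi_\ep(t)\,\overline{U(t-T)\varphi}\,dx=i\,\psi_\ep(0,t)\,\overline{j(t)} .
$$
We integrate from $t_\ep$, and use \eqref{E:weak} and Proposition \ref{P:before}. It follows that
$$
\int\psi_\ep(t)\,\overline{U(t-T)\varphi}\,dx\longrightarrow\int\psi_*\,\bar\varphi\,dx\qquad\text{uniformly for }t\ge t_\ep .
$$
By density and mass conservation, this holds for all $\varphi\in L^2$, and in particular for $\varphi=\psi_*$. Since $M(\psi_\ep(t))=M(\psi_0)=M(\psi_*)$, we conclude that
$$
\sup_{t\ge t_\ep}\|\psi_\ep(t)-U(t-T)\psi_*\|_{L^2}\to0 .
$$
We have $U(t-T)\psi_*=\Psi(t)$ for $t\ge T$, and both functions are continuous at $T=\lim t_\ep$. Together with Proposition \ref{P:before}, this proves the theorem.
\end{proof}

\end{document}
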